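# Order and chaos in a devil's stick – further variations on Kapitza's theme

Claude

*Autonomous unpublished manuscript*

\* \* \* \* \*

## Classification

PACS 05.45.-a, 05.45.Xt, 45.20.D-

## Abstract

The propeller of a devil's stick obeys $\ddot\theta+\gamma\dot\theta+2a\cos t\,\sin\theta=0$. Its synchronous rotation is well understood locally, but the outcome of an arbitrary launch has been left to heuristics and numerics. We prove that, for small $a$, every solution converges to a periodic motion if $\gamma\ge e^{-(\pi-\delta)/\sqrt a}$, and that chaotic solutions exist if $\gamma\le e^{-(\pi+\delta)/\sqrt a}$. A second sharp threshold, $\gamma\sim\frac{2187}{256}a^3$, decides whether all rotations are synchronous. Launching above the synchronous speed does not ensure synchronism.

\* \* \* \* \*

## Tema: The Vibrated Pendulum

Bhattacharjee [1] modelled the devil's stick as a Kapitza pendulum without gravity. Let the propeller have moment of inertia $I$ and friction coefficient $k$, and let a force $2F\cos\Omega t$ act at distance $l$ from its pivot. With $1/\Omega$ as the unit of time,

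$$\ddot\theta+\gamma\dot\theta+2a\cos t\,\sin\theta=0,\qquad a=\frac{Fl}{I\Omega^2},\quad \gamma=\frac{k}{I\Omega}>0. \tag{1}$$

Physical arguments in [1] lead to three conclusions: a stable synchronous rotation exists, friction excludes all other rotations, and every supersynchronous launch synchronizes.

The first conclusion is classical in the theory of the hula hoop [2,3]. Bouzas [4] expanded the synchronous solution of (1), found the leading-order existence condition $\gamma\le a$, and observed numerically that fast launches can fail. Subharmonic Melnikov theory gives friction thresholds for individual resonances [5,6].

Much less is known about all launches at once. Resonance-by-resonance analysis applies when friction and forcing are of the same order [7]. For weaker friction, simulations of this class of systems suggest that finitely many periodic motions attract everything [8]. To our knowledge this has not been proved for (1), nor has its range of validity been found. The difficulty is that resonances of arbitrarily high order, and of unknown strength, come into play as $\gamma$ decreases. Our method treats them all without computing their strengths.

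## Var. I: Two Thresholds

A *periodic motion of speed $p/q$* satisfies $\theta(t+2\pi q)=\theta(t)+2\pi p$, with $p,q$ integers. It *rotates* if $p\neq0$ and is *synchronous* if its speed is $\pm1$. A solution *settles* if its angle and velocity approach those of a single periodic motion. Each theorem holds for every fixed $\delta\in(0,1)$ and all $0<a<a_0(\delta)$.

**Theorem 1.**

(i) *If $\gamma\ge e^{-(\pi-\delta)/\sqrt a}$, every solution of (1) settles. Modulo $2\pi$, there are only finitely many rotating periodic motions.*

(ii) *If $\gamma\le e^{-(\pi+\delta)/\sqrt a}$, the period map has a compact invariant set of positive topological entropy, and uncountably many solutions never settle.*

**Theorem 2.** *Put $\gamma_*=\frac{2187}{256}a^3$. If $\gamma\ge(1+\delta)\gamma_*$, every solution settles at speed $0$, $1$ or $-1$. If $\gamma\le(1-\delta)\gamma_*$, there are asymptotically stable rotations of speeds $\pm1/3$.*

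Launch conditions are discussed in Var. VII. Below, $y=\dot\theta$, brackets $\langle\cdot\rangle$ denote means, and $c,C$ are positive constants independent of $a$ and $\gamma$. Negative speeds are covered by the symmetry $\theta\to-\theta$.

## Var. II: One-way Barriers

Fix $\omega>0$ and put $D=\omega\partial_\xi+\partial_t$. For a function $h(\xi,t)$, $2\pi$-periodic in both arguments, define

$$\mathcal E(h)=D^2h+2a\cos t\,\sin(\xi+h),\qquad \ell=1+h_\xi,\qquad y_0=\omega+Dh .$$

When $\ell>0$, introduce coordinates $(\xi,v)$ by $\theta=\xi+h$ and $y=y_0+v/\ell$. Since $\partial_\xi y_0=D\ell$, equation (1) becomes exactly

$$\dot\xi=\omega+\frac{v}{\ell^2},\qquad \dot v=\frac{\ell_\xi}{\ell^3}v^2-\ell\,\mathcal E(h)-\gamma(v+\ell y_0). \tag{2}$$

If $\mathcal E(h)+\gamma y_0>0$ everywhere, the torus $v=0$ can be crossed only downwards, and we call it a *barrier*. In particular, *an invariant torus of the frictionless problem on which $y>0$ is a barrier for every $\gamma>0$*. The same observation underlies constructions of Birkhoff attractors [9].

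Fix a small $\nu>0$, to be chosen in Var. IV, and set $\kappa=a^{3/5}$. Let $\Lambda$ be the closed set of $\omega>0$ satisfying

$$|\omega-1|\ge\nu\sqrt a,\qquad |\omega-p/q|\ge\kappa/q^3\quad\text{for all }p\in\mathbb Z,\ q\ge1 .$$

Let $\Theta$ be the odd periodic function describing a rotation of the ordinary pendulum,

$$(\omega-1)^2\Theta''(\vartheta)=-a\sin(\vartheta+\Theta),\qquad 1+\Theta'>0 .$$

The parameter $a/(\omega-1)^2$ lies in the compact interval $[0,\nu^{-2}]$. Hence, on a fixed complex strip, $|\Theta|\le Ca/(\omega-1)^2$ and $1+\Theta'$ stays away from zero.

**Lemma 1.** *For every $\omega\in\Lambda$ there is a real analytic $h$ with $\mathcal E(h)=0$. On a fixed complex strip, uniformly in $\omega$,*

$$|h|,\ |\ell|,\ |\ell|^{-1}\le C,\qquad |Dh|\le\omega/2,$$
$$h=\Theta(\xi-t)+o(1),\qquad Dh=D\Theta+o(\sqrt a).$$

*Proof.* Start from

$$h_0=\Theta+\frac{a}{(\omega+1)^2}\sin(\xi+t+\Theta),\qquad \Theta=\Theta(\xi-t).$$

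Because $|D\Theta|\le Ca/|\omega-1|\le C\sqrt a$ and $|D^2\Theta|\le Ca$, we have $\mathcal E(h_0)=O(a^{3/2})$.

We apply the Newton scheme of Moser, Salamon and Zehnder [10]. Integration by parts gives $\langle\ell\mathcal E\rangle=0$. We can therefore solve $D(\ell^2Dw)=-\ell\mathcal E$, choosing the first integration constant so that the second integration is possible. The identity $\mathcal E_\xi=D^2\ell+2a\ell\cos t\cos(\xi+h)$ then gives

$$\mathcal E(h+\ell w)=w\,\mathcal E_\xi+O(aw^2).$$

Inverting $D$ costs a factor $C\kappa^{-1}\rho^{-4}$ when the strip is narrowed by $\rho$. With geometrically decreasing $\rho$, the sizes of successive residuals satisfy $e_{j+1}\le C^{j+1}a\kappa^{-4}e_j^2$. Since $a\kappa^{-4}e_0=O(a^{1/10})$, the scheme converges, and $h-h_0=O(\kappa^{-2}e_0)=O(a^{3/10})$.

Subtracting the equations for $h$ and $h_0$ gives $D^2(h-h_0)=O(a^{13/10})$. One inversion of $D$ yields $D(h-h_0)=O(a^{7/10})$. The remaining assertions follow because $\omega\ge\kappa$. ∎

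Call the resulting barrier $\Gamma_\omega$.

**Lemma 2.** *Let $\omega_1<\omega_2$ belong to $\Lambda$, and put $d=\omega_2-\omega_1$. In the coordinates of $\Gamma_{\omega_1}$, the torus $\Gamma_{\omega_2}$ lies in $0<v\le Cd$. If a solution of (1) stays between the two for all large $t$, then*

$$\gamma\omega_1\le Cd^2. \tag{3}$$

*Proof.* Follow a frictionless solution on $\Gamma_{\omega_2}$ from any point, with initial value $v_0$. By (2), $v$ keeps its sign. Over a time $S$ we have $\int v\ell^{-2}dt=Sd+O(1)$, so that sign is positive.

Equation (2) also bounds the derivative of $1/v$. After time $t$, therefore, $v\ge v_0/(1+Cv_0t)$. Integrating gives $\log(1+Cv_0S)\le C(Sd+1)$, and the choice $S=1/d$ gives $v_0\le Cd$.

With friction, $\dot v\le Cd^2-c\gamma\omega_1$ between the tori. This proves (3). ∎

We also need the size of the gaps in $\Lambda$. Take a component, of length $g$, of the union of the intervals $|\omega-p/q|<\kappa/q^3$. Let $q$ be the least denominator of a fraction in it. It contains at most $ng+1$ fractions with denominator $n$, so $g\le\sum_{n\ge q}2\kappa(ng+1)/n^3$. For small $\kappa$ this implies

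$$g\le4\kappa/q^2. \tag{4}$$

## Var. III: Locking

After scaling, the motion in each gap will have the form

$$x'=H_J,\qquad J'=-H_x-\beta J-T,\qquad H=K_0(z)+F_0(z,\tau). \tag{5}$$

Here $z=(x,J)$, the prime is $d/ds$, and $\tau=s/\epsilon$. The Hamiltonian is real and $2\pi$-periodic in $x$ and $\tau$, and $F_0$ has zero $\tau$-mean.

Write $X_G=(G_J,-G_x)$ and $W=-(\beta J+T)\partial_J$. Let $\Phi$ be the flow of $X_{K_0}+W$. For $F=\sum F_k(z)e^{ik\tau}$, use the norm $\|F\|=\sum\sup|F_k|$.

Let $\mathcal B=\{|J|\le j(x)\}$, where $j$ is periodic with Lipschitz constant at most $M$. Suppose $0<\beta\le M$ and $0\le T\le M$, and assume the following.

- **(a)** On $\mathcal B$ we have $\partial_J^2K_0\ge1/M$, and $\partial_JK_0$ vanishes somewhere on each vertical segment.
- **(b)** For $z\in\mathcal B$, the trajectory $\Phi^{iu}z$ exists for real $|u|\le\alpha$. On the complex $1/M$-neighbourhood of the set swept out, $H$ is analytic in $z$ and $|J|,|K_0|,\|F_0\|\le M$.
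- **(c)** Either $\beta/T$ is sufficiently small, or $T=0$ and both $H$ and $\mathcal B$ are invariant under $z\to-z$.

**Lemma 3.** *Let $0<\alpha'<\alpha$. Suppose that $\epsilon$ is small and $\beta\ge e^{-\alpha'/\epsilon}$. Then every solution that stays in $\mathcal B$ converges to one for which $x\in\mathbb R$ and $J$ have period $2\pi\epsilon$. If $T>0$, there are finitely many such limits modulo $2\pi$. The smallness conditions depend only on $M,\alpha,\alpha'$.*

The lemma assumes no nondegeneracy of equilibria. This allows us to use it at every resonance and at every bifurcation value of $\gamma$.

*Proof.* **Step 1: averaging.** We reduce the time dependence to size $\mu=e^{-(\alpha-o(1))/\epsilon}$. Exponential averaging is due to Neishtadt [11], and this optimal exponent to Treschev [12]. We give a proof that preserves the form (5).

Put

$$\Delta=\tfrac12\epsilon\log(1/\epsilon),\quad N=\lfloor\alpha/\Delta\rfloor,\quad \rho_j=c(2^{-j}+N^{-1}),\quad m_j=M(2\sqrt\epsilon)^j .$$

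Let $L_0$ be a local Lipschitz bound for $X_{K_0}+W$. Define $r_N=c$ and $r_j=e^{L_0\Delta}(r_{j+1}+2\rho_j)$, so that $r_0\le7ce^{L_0\alpha}$. Let $\mathcal D_j$ be the complex $r_j$-neighbourhood of

$$\{\Phi^{iu}z:\ z\in\mathcal B,\ |u|\le\alpha-j\Delta\}.$$

For small $c$ these domains lie well inside the region in (b). For $|u|\le\Delta$, the map $\Phi^{iu}$ sends the $2\rho_j$-neighbourhood of $\mathcal D_{j+1}$ into $\mathcal D_j$.

Suppose inductively that $H=K_0+G_j(z)+F(z,\tau)$ on $\mathcal D_j$, where $\langle F\rangle=0$, $\|F\|\le m_j$ and $|\nabla G_j|\le C_1\epsilon$. Define a real analytic function $S$ of zero mean by

$$S_k=-\int_0^{i\Delta\,\mathrm{sgn}\,k}e^{(ik/\epsilon+\beta)w}\,F_k\circ\Phi^w\,dw .$$

The exponential has modulus $e^{-|kw|/\epsilon}$. Consequently $\|S\|\le\epsilon m_j$ and

$$(\epsilon^{-1}\partial_\tau+X_{K_0}+W+\beta)S=F-\tilde F,\qquad \|\tilde F\|\le\sqrt\epsilon\,m_j .$$

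Let $\phi^r$ be the flow of $X_S$ at fixed $\tau$. Direct calculation gives $[X_S,W]=-X_{WS+\beta S}$. The substitution $\phi^1$ therefore preserves (5), with new Hamiltonian

$$K_0+(G_j+F)\circ\phi^1-\int_0^1(F-\tilde F)\circ\phi^r\,dr .$$

Apply Cauchy's estimate to the Lie series on the $\rho_j$-neighbourhood of $\mathcal D_{j+1}$. The new Hamiltonian differs from $K_0+G_j+\tilde F$ by at most

$$C\left(\frac{\epsilon m_j^2}{\rho_j^2}+\frac{C_1\epsilon^2m_j}{\rho_j}\right)\le C'\epsilon m_j .$$

Here $C'$ is independent of $C_1$ for small $\epsilon$, because $\epsilon N\to0$. Add the mean of this error to $G_j$. The gradient increments are at most $C\epsilon m_j/\rho_j$ and have sum $O(\epsilon)$, which fixes $C_1$. The new oscillating part is at most $m_{j+1}$, and the induction closes.

After $N$ steps the coordinates have moved by $O(\epsilon)$. On a fixed complex neighbourhood of $\mathcal B$,

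$$z'=X(z)+\mathcal R(z,\tau),\qquad X=X_K+W,\qquad |\mathcal R|\le C\mu,$$

where $\nabla K=\nabla K_0+O(\epsilon)$ and $\mu=m_N=o(\beta)$. From now on we work in a slightly wider real band.

**Step 2: if $T>0$, then $x$ is bounded.** Let $J_0(x)$ be the zero of $K_J$. Put $U(x)=K(x,J_0(x))$ and $E=\max U=U(x_*)$. Boundedness of $U''$ gives $U_x^2\le C(E-U)$, and (a) gives $K-U\asymp K_J^2$. On the set $K\ge E$ we therefore have $|\nabla K|\le C|K_J|$ and $|K_J|\ge c\sqrt{K-E}$. On that set,

$$K'=-\big(T+\beta J+O(\mu)\big)K_J,$$

and the bracket is at least $T/2$.

In the lower part of $\{K>E\}$, where $K_J<0$, the energy $K$ would increase until the solution left the band. In the upper part it falls to $E$ in finite time and cannot rise again. Thus eventually $K\le E$.

The line $x=x_*$ meets $\{K\le E\}$ only at $(x_*,J_0(x_*))$. There $\nabla K=0$ and $z'=(0,-T-\beta J)+O(\mu)$. Since $K_{JJ}\ge c$ and $\mu\ll T$, a solution passing through that point would immediately enter $K>E$. Hence the solution eventually avoids all the lines $x\in x_*+2\pi\mathbb Z$.

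**Step 3: making the error relative.** By contraction, there is a $\tau$-periodic function $w(z,\tau)=O(\epsilon\mu)$, of zero mean and analytic in $z$, such that

$$\epsilon^{-1}w_\tau=(X+\mathcal R)(z+w,\tau)-Y(z),\qquad Y=\langle(X+\mathcal R)(z+w,\tau)\rangle .$$

Substituting $z+w$ for $z$ gives the exact equation

$$z'=(1+w_z)^{-1}Y(z),\qquad Y=X+O(\mu). \tag{6}$$

Thus $z'=Y+O(\mu|Y|)$, and zeros of $Y$ represent periodic solutions. Writing $Y=(Y_1,Y_2)$, we also have $\partial_JY_1\ge c$ and $\operatorname{div}Y\le-\beta/2$.

**Step 4: a Lyapunov function.** Let $J_1(x)$ be the zero of $Y_1$. Put $f(x)=Y_2(x,J_1(x))$ and

$$L=\int_{J_1(x)}^JY_1(x,u)\,du-\int_0^xf(u)\,du .$$

Then $L_J=Y_1$ and $L_x=-Y_2+\int_{J_1}^J\operatorname{div}Y\,du$. It follows that $|\nabla L|\le C|Y|$ and $\nabla L\cdot Y\le-c\beta Y_1^2$. The bound $\partial_JY_1\ge c$ also gives

$$\nabla(Y_1Y_2)\cdot Y\ge cY_2^2-CY_1^2 .$$

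For a small fixed $c_1$, the function $\tilde L=L-c_1\beta Y_1Y_2$ therefore satisfies, along (6),

$$\tilde L'\le-(c\beta-C\mu)|Y|^2\le-\tfrac12c\beta|Y|^2 .$$

If $T>0$, Step 2 shows that $\tilde L$ is bounded along the solution. If $T=0$, all our constructions respect $z\to-z$. Then $f$ is odd, so $\tilde L$ is periodic in $x$ and again bounded. In both cases $\int|Y|^2ds<\infty$, and so $Y(z(s))\to0$.

If $f\not\equiv0$, analyticity leaves finitely many zeros of $Y$ per period, and $z$ converges to one of them. This covers $T>0$, since then $f(x_*)<0$. If $f\equiv0$, then $\tilde L\asymp|Y|^2$ decays exponentially, and $z$ converges as well. ∎

## Var. IV: Every Launch Settles

We now prove Theorem 1(i).

**Heavy friction.** Suppose $\gamma\ge3\sqrt a$ and put $w=\theta+2y/\gamma$. Then

$$\dot\theta=\tfrac\gamma2(w-\theta),\qquad \dot w=\tfrac\gamma2(\theta-w)-\tfrac{4a}{\gamma}\cos t\sin\theta .$$

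This system is cooperative, meaning that its off-diagonal derivatives are nonnegative. Every solution is therefore confined between two constant solutions of the form $(n\pi,n\pi)$. Bounded solutions of a planar periodic cooperative system converge to solutions having the period of the system [13]. This settles the case, so assume $\gamma<3\sqrt a$.

**Two scalings.** For $d\ge\sqrt a$, put $s=d\cdot t$ and $\beta=\gamma/d$. Near rest, $x=\theta$ and $J=y/d$ give (5) with

$$H=\frac{J^2}{2}-\frac{2a}{d^2}\cos\tau\cos x,\qquad \epsilon=d,\qquad T=0. \tag{7}$$

Near synchronism, $x=\theta-t$ and $J=(y-1)/d$ give

$$H=\frac{J^2}{2}-\frac{a}{d^2}\big[\cos x+\cos(x+\tau)\big],\qquad \epsilon=\frac d2,\qquad T=\frac{\gamma}{d^2}. \tag{8}$$

**The gap at rest.** Let $\omega_0=\min\Lambda$, so $\kappa\le\omega_0\le4\kappa$. A solution that ends up between $\Gamma_{\omega_0}$ and its mirror image has $|y|\le C\kappa$. Use (7) with $d=\sqrt a$ and $\mathcal B=\{|J|\le1\}$. The averaged flow is linear, so Lemma 3 applies with $\alpha=4$ and $\alpha'=\pi$.

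**Locating the other solutions.** By symmetry, we may suppose that any other solution stays above $\Gamma_{\omega_0}$. Its velocity is bounded, so it eventually lies below some barrier. Let $\omega_-$ be the supremum of the frequencies whose barriers it stays above, and $\omega_+$ the infimum of those it eventually lies below.

By Lemma 2 the barriers are ordered, and $(\omega_-,\omega_+)$ is a gap of $\Lambda$ whose length $g$ satisfies

$$\gamma\kappa\le\gamma\omega_-\le Cg^2 .$$

Only finitely many gaps satisfy this inequality. For each of them, let $\omega_1,\omega_2$ be the extreme points of $\Lambda$ within distance $\min(\kappa,g/2)$ of the gap. The solution eventually stays between $\Gamma_{\omega_1}$ and $\Gamma_{\omega_2}$.

**Gaps not containing 1.** By (4), the gap contains a fraction $p/q>0$ with $d=\omega_2-\omega_1\le8\kappa/q^2$. In the coordinates of $\Gamma_{\omega_1}$, put

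$$x=\xi-\frac pqt,\qquad J=\frac vd,\qquad s=d\cdot t,\qquad \tau=\frac tq,\qquad \epsilon=qd\le8a^{3/5}.$$

The $\xi$-mean $\bar y$ of $\ell y_0$ is comparable to $\omega_1$. It is independent of $t$, because $D(\ell y_0)=\partial_\xi\big(y_0^2/2+2a\cos t\cos(\xi+h)\big)$. Hence (2) takes the form (5), with $\beta=\gamma/d$, $T=\gamma\bar y/d^2$ and

$$H=\frac{\omega_1-p/q}{d}J+\frac{J^2}{2\ell^2}+\frac{\gamma}{d^2}\,\partial_\xi^{-1}(\ell y_0-\bar y).$$

The coefficients are evaluated at $(\xi,t)=(x+p\tau,q\tau)$. This substitution only regroups their absolutely convergent Fourier series. Lemma 1 and (3) therefore bound $H$ and $T$ uniformly in $p$ and $q$.

Conditions (a) and (b) hold on a band $|J|\le C$, with a small fixed $\alpha$. Condition (c) holds because $\beta/T=d/\bar y\le C\kappa$. Finally $\epsilon=o(\sqrt a)$, so $\beta\ge\gamma\ge e^{-\alpha/(2\epsilon)}$. Lemma 3 applies.

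**The synchronous gap.** Use (8) with $d=\sqrt a$, so that $\beta/T=\sqrt a$. Put $\alpha'=(\pi-\delta)/2$ and fix $\alpha\in(\alpha',\pi/2)$.

When $\beta=T=0$, the averaged system is the ordinary pendulum. Apart from the saddle, its solutions on or inside the separatrix have $J=\pm2k\,\mathrm{cn}(s-s_0,k)$ with $0\le k\le1$. Their poles lie at distance $K'(k)\ge\pi/2$ from the real axis, where $K'(k)$ is the complementary complete elliptic integral. By compactness, (b) holds on

$$\mathcal B=\{|J|\le2|\cos(x/2)|+\delta_0\}$$

for some $\delta_0>0$ and all small $\beta,T$.

Now choose $\nu$ so that the pendulum rotations of frequencies $\pm\nu$ lie in the interior of $\mathcal B$. By Lemma 1 and (4), so do $\Gamma_{\omega_1}$ and $\Gamma_{\omega_2}$. There are three cases.

- If $\gamma\le a^2$, Lemma 3 applies with the chosen $\alpha$ and $\alpha'$.
- If $a^2<\gamma\le3a$, it applies with small fixed values of these constants instead.
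- If $\gamma>3a$, then $J'\le-c$ throughout $\mathcal B$, and no solution stays there.

Every solution therefore settles. Each of the finitely many gaps away from rest contains finitely many periodic motions. This proves Theorem 1(i). ∎

## Var. V: The Onset of Chaos

We show that the separatrix of the synchronous resonance splits by more than the friction can repair. General splitting formulas [14,15] contain a Stokes constant whose nonvanishing must be checked separately. We instead derive the lower bound directly, in the Hamilton–Jacobi setting of Sauzin [16].

**The invariant manifolds.** First take $\gamma=0$ in (8), with $\epsilon=\sqrt a/2$:

$$x''=-\sin x-\sin(x+\tau).$$

Contraction on odd periodic functions gives a solution $x=\pi+\chi(\tau)$, with $\chi=O(\epsilon^2)$ on any fixed complex strip. It is hyperbolic, by first-order averaging. Put $q=x-\chi$ and

$$A=\cos\chi+\cos(\chi+\tau),\qquad B=\sin\chi+\sin(\chi+\tau).$$

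Then $q''=-A\sin q-B(1+\cos q)$, with $A$ even and $B$ odd in $\tau$.

The lower separatrix of the ordinary pendulum is $q_0(u)=-2\arctan\sinh u$. Over $q=q_0(u)$ we seek invariant graphs $q'=q_0'+p(u,\tau)/q_0'$. Writing $b=\frac18\cosh^2u$, invariance is equivalent to

$$\epsilon^{-1}p_\tau+(p+bp^2)_u=f,\qquad f=-q_0'\big[(A-1)\sin q_0+B(1+\cos q_0)\big]. \tag{9}$$

Setting $\chi=0$ leaves only the harmonics $f^{\pm}e^{\pm i\tau}$ in $f$, where

$$f^{\pm}(u)=\frac{\mp2i}{\cosh u\,(1\pm i\sinh u)}.$$

At $u=i\pi/2$, the function $f^+$ has leading term $4(u-i\pi/2)^{-3}$, while $f^-$ has a simple pole.

We shall choose $R$ large, then $\sigma_1$ large, then $\epsilon$ small. Constants $C$ are independent of these choices. Work on the sector

$$\mathcal U=\{\operatorname{Re}u+\operatorname{Im}u<\pi/2-R\epsilon,\quad \operatorname{Re}u-\operatorname{Im}u<1\}.$$

For $0\le\sigma\le\sigma_1$ and $r=\min(1,|u-i\pi/2|)$, define

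$$w_\sigma=e^{2\operatorname{Re}u}\big(e^{-\sigma}r^{-3}+e^{\sigma}r^{-1}\big),\qquad \|p\|_\sigma=\sum_ke^{-k\sigma}\sup_{\mathcal U}\frac{|p_k|}{w_\sigma}.$$

Invert $\partial_u+\epsilon^{-1}\partial_\tau$ by

$$(\mathcal Gp)_k(u)=\int_{-\infty}^ue^{ik(v-u)/\epsilon}p_k(v)\,dv .$$

For $k\ne0$, integrate along the ray from $u$ in direction $e^{3\pi i\,\mathrm{sgn}(k)/4}$. On that ray, $w_\sigma(v)\le Cw_\sigma(u)(1+|v-u|/\epsilon)^3$. Thus $\mathcal G$ gains a factor $C\epsilon/|k|$ on this mode, and integration by parts shows that $\mathcal G\partial_u$ has norm at most $C$.

The zero mode of $\mathcal Gf$ is $(\langle A\rangle-1)(1+\cos q_0)$. Hence $\|\mathcal Gf\|_\sigma\le C\epsilon$, and the terms caused by $\chi$ contribute only $O(\epsilon^2)$. Also $\epsilon|b|w_\sigma\le Ce^{-\sigma}/R$. The equation $p=\mathcal Gf-\mathcal G\partial_u(bp^2)$ is therefore a contraction in all these norms, with one common solution satisfying

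$$\|p\|_\sigma\le C\epsilon,\qquad \|p-\mathcal Gf\|_\sigma+\|bp^2\|_\sigma\le C\epsilon e^{-\sigma}/R. \tag{10}$$

This solution, $p^{\rm u}$, is real for real arguments and describes the unstable manifold. The same construction on the reflection of $\mathcal U$ in the imaginary axis gives the stable manifold, $p^{\rm s}$.

**A lower bound for their distance.** The difference of the kinetic energies on the two manifolds is

$$\Psi=(1+\zeta)(p^{\rm u}-p^{\rm s}),\qquad \zeta=b(p^{\rm u}+p^{\rm s}).$$

Both solutions have $\langle p+bp^2\rangle=(\langle A\rangle-1)(1+\cos q_0)$, so $\langle\Psi\rangle=0$. By (9),

$$\Psi_u=-\epsilon^{-1}\partial_\tau\big[\Psi/(1+\zeta)\big].$$

Put $\rho_1=\pi/2-2R\epsilon$. For $0\le\rho\le\rho_1$, let $\psi_k(\rho)$ be the Fourier coefficients of

$$\psi(\rho,\tau)=\Psi(i\rho,\ \tau+i\sigma_1\rho/\rho_1).$$

They satisfy $\epsilon\,d\psi_k/d\rho=k(\psi+\hat\zeta\psi)_k$, where $\hat\zeta=(1+\zeta)^{-1}-1-\epsilon\sigma_1/\rho_1$ is evaluated at the same arguments. By (10), we can choose $R$ so that $\sum_k|\hat\zeta_k|\le\delta_1:=\delta/4$.

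Consider

$$Q=\sum_{k\le1,\ k\ne0}\frac{|\psi_k|}{|k|}-\sum_{k\ge2}\frac{|\psi_k|}{k}.$$

For almost every $\rho$,

$$\epsilon\frac{dQ}{d\rho}-(1+\delta_1)Q\le\sum_{k\neq0}\left(\delta_1-\frac{|k-1-\delta_1|}{|k|}\right)|\psi_k|\le0. \tag{11}$$

At $\rho=\rho_1$, the term $f^+$ contributes to $\psi_1$ an amount of modulus

$$e^{-\sigma_1+\rho_1/\epsilon}\left|\int_{-\infty}^{\infty}e^{iv/\epsilon}f^+(v)\,dv\right|=(4\pi+o(1))\,e^{-\sigma_1-2R}\epsilon^{-2}.$$

This follows by moving the contour to $\operatorname{Im}v=\pi$ and taking the residue at $i\pi/2$. The terms from $f^-$ and from $\chi$ contribute $o(\epsilon^{-2})$ to $\sum|\psi_k|$. By (10), the nonlinear terms contribute at most $Ce^{-2\sigma_1}\epsilon^{-2}$.

For large $\sigma_1$ and small $\epsilon$, we conclude that $Q(\rho_1)\ge1$. Inequality (11) and the Cauchy–Schwarz inequality now give

$$2\max_{\tau\in\mathbb R}|\Psi(0,\tau)|\ge Q(0)\ge e^{-(1+\delta/4)\pi/\sqrt a}. \tag{12}$$

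The reversing symmetry $(q,s,\tau)\to(-q,-s,-\tau)$ makes $\Psi(0,\tau)$ odd in $\tau$. It therefore takes values of this size with both signs.

**Restoring friction.** The flow map over $\lceil1/(2\pi\epsilon)\rceil$ periods is $C^2$-close to the time-one map of the pendulum, and its derivatives with respect to $\beta$ and $T$ are uniformly bounded. The invariant manifolds, followed as far as $q=0$, thus move by $O(\gamma/a)$. For $\gamma\le e^{-(\pi+\delta)/\sqrt a}$ this is negligible compared with (12). Their analytic separation still changes sign, so they cross topologically.

Burns and Weiss [17] proved that such a homoclinic crossing gives a compact invariant set on which an iterate of the map has the full two-symbol shift as a factor. The entropy is therefore positive. Points lying over sequences with dense shift orbits never settle. This proves Theorem 1(ii). ∎

## Var. VI: When Is Every Rotation Synchronous?

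To prove Theorem 2 we use approximate tori as barriers. Put $\eta=a^{1/8}$, and suppose $\omega\ge\eta$ and $|\omega-1|\ge\eta$. Write

$$\vartheta_1=\xi-t,\qquad \vartheta_2=\xi+t,\qquad m=\omega-1,\qquad n=\omega+1 .$$

Insert $h=ah_1+a^2h_2+a^3h_3$ in $\mathcal E$. The first two orders vanish for

$$h_1=\frac{\sin\vartheta_1}{m^2}+\frac{\sin\vartheta_2}{n^2},$$

$$h_2=\frac{\sin2\vartheta_1}{8m^4}+\frac{\sin2\vartheta_2}{8n^4}+\sum_\pm\frac{m^{-2}\pm n^{-2}}{2(m\pm n)^2}\sin(\vartheta_1\pm\vartheta_2).$$

The coefficient of $a^3$ is

$$D^2h_3+(\cos\vartheta_1+\cos\vartheta_2)h_2-\tfrac12(\sin\vartheta_1+\sin\vartheta_2)h_1^2 .$$

Its only harmonics whose frequencies can be smaller than $\eta$ are $\sin(2\vartheta_1\pm\vartheta_2)$. These have frequencies $3\omega-1$ and $\omega-3$. Apart from $D^2h_3$, their coefficients are

$$N_\pm=\frac1{16m^4}+\frac{m^{-2}\pm n^{-2}}{4(m\pm n)^2}\pm\frac18\left(\frac1{m^4}+\frac2{m^2n^2}\right).$$

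At the resonances, $N_+(1/3)=729/256$ and $N_-(3)=1/256$.

Choose $h_3$ to cancel every harmonic whose frequency has modulus at least $\eta$. Then $h_j=O(\eta^{-2j})$, $\ell=1+o(1)$ and $y_0=\omega(1+o(1))$. The residual $\mathcal E$ consists of the uncancelled harmonic, if any, plus $O(a^4\eta^{-6})=O(a^3\eta^2)$.

**Above the threshold.** Suppose $(1+\delta)\gamma_*\le\gamma<3\sqrt a$; heavier friction admits no rotation by Var. IV. Since $\gamma_*/3=N_+(1/3)a^3$ and $3\gamma_*>N_-(3)a^3$, each of these approximate tori is a barrier.

A periodic motion cannot meet a barrier. By (2), its speed is greater than $\omega$ if it lies above the barrier and less than $\omega$ if it lies below. Every periodic motion therefore has speed within $\eta$ of $0$, $1$ or $-1$. The adjacent barriers keep its velocity within $2\eta$ of that value.

Apply Lemma 3 to (7) or (8), with $d=\eta$ and a small fixed $\alpha$. The speed must be exactly $0$ or $\pm1$. Together with Theorem 1(i), this proves the first assertion.

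**Below the threshold.** Take $\omega=1/3$, $x=\xi-t/3$ and $v=a^{3/2}J$. For $\gamma\le(1-\delta)\gamma_*$, equation (2) shows that the time-$6\pi$ map is

$$(x,J)\mapsto(x,J)+6\pi a^{3/2}\left[\left(J,\ -\frac{729}{256}\sin3x-\frac{\gamma}{3a^3}\right)+O(a)\right],$$

with the error measured in $C^1$ on bounded sets. The leading vector field has a zero with $\cos3x\ge\sqrt\delta$, at which its eigenvalues are imaginary. The implicit function theorem gives a nearby fixed point with nonreal multipliers. Their product is exactly $e^{-6\pi\gamma}$, so both have modulus less than one. This proves Theorem 2. ∎

## Var. VII: Subsynchronous and Supersynchronous Launch

The barriers also constrain the basin of synchronism, for *every* $\gamma>0$. Let $\mathcal C_-$ and $\mathcal C_+$ be the sections at $t=0$ of the barriers bounding the synchronous gap. Taking $\nu$ and then $a$ small places them within $\delta\sqrt a$ of the curves $y=1\pm2\sqrt a\,|\cos(\theta/2)|$. It follows at once that *a launch with*

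$$\dot\theta(0)<1-\sqrt a\,\big(2|\cos(\theta(0)/2)|+\delta\big)$$

*never attains mean speed $+1$.*

For fast launches, let $\mathcal P$ be the period map and put $A_\pm=\oint_{\mathcal C_\pm}y\,d\theta$. The map multiplies both areas and loop integrals of $y\,d\theta$ by $e^{-2\pi\gamma}$. Consider the launches that start above $\mathcal C_+$ and are below it after $n$ periods. They fill the region between $\mathcal C_+$ and $\mathcal P^{-n}\mathcal C_+$, whose area is $(e^{2\pi\gamma n}-1)A_+$.

The set of launches with mean speed $1$ is invariant under $\mathcal P$ and lies above $\mathcal C_-$. Its part below $\mathcal C_+$ has area at most $A_+-A_-$. Its part in our region therefore has area at most $(e^{2\pi\gamma n}-1)(A_+-A_-)$.

The pendulum separatrix encloses area $16\sqrt a$, and $A_+\to2\pi$. Hence *for every $n$, at most a fraction $(8/\pi+\delta)\sqrt a$ of these launches attains mean speed $1$*. The constant $8/\pi$ is that of the classical adiabatic capture probability of Goldreich and Peale [18].

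## Coda: Discussion

The conclusion of [1] that all sustained rotation is synchronous holds down to $\gamma\sim\frac{2187}{256}a^3$ and fails below it. The weaker statement that every motion becomes periodic survives much further, to the threshold $\sqrt a\,\log(1/\gamma)=\pi+o(1)$. The claim that a fast launch ensures synchronism fails at small $a$, because most launches that descend to the resonance pass through it.

The results have three limitations. We have not estimated $a_0(\delta)$. We have found the exponent of the chaos threshold but not its prefactor. Finally, Theorem 1(ii) gives a chaotic invariant set and makes no claim that this set attracts.

\* \* \* \* \*
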